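\documentclass[onecolumn,draftcls]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bo}[1]{{\bm{#1}}}
\newcommand{\F}{\mathbb F}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rej}{rej}

\title{Compression with Private Random Access\\ and Colluding Decoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary ergodic source can be compressed to its entropy rate in such a way that the bits read to recover one symbol disclose only that symbol. We determine, up to constant factors, how many of these reads can be pooled without losing privacy. At any rate above the entropy rate, and for any $t$ up to a constant times the square root of the blocklength, we construct codes in which every coalition of $t$ decoders learns its own symbols and nothing more, and each decoder reads $O(t)$ bits. Privacy is exact and decoding is error-free on a set of probability tending to one. Coalitions of consecutive decoders can have linear size. We also show that both coalition sizes, and the number of bits read, are of optimal order. For binary sources of positive entropy rate, this converse applies at every rate below one.
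\end{abstract}

\section{Introduction}

Let $\bo X=(X_1,\ldots,X_n)$ be generated by a stationary ergodic source over a finite alphabet, and let $\bo C$ be an $nR$-bit encoding of $\bo X$. Decoder $i$ recovers $X_i$ from a fixed set of bits of $\bo C$. Suppose that the decoders in a set $A\subseteq[n]$ pool what they have read. We ask that they learn nothing about $\bo X$ other than
\[
\bo X_A=(X_i:i\in A).
\]
The same requirement arises when one user makes several queries to the same codeword.

The case $|A|=1$ was introduced by Chandar, Tchamkerten, and Vatedka~\cite{ctv23}. Every rate above entropy was shown to be achievable for memoryless sources in~\cite{ctv25,jvct25}, and for all stationary ergodic sources in~\cite{ctv26}. Much less is known for $|A|>1$. For Markov sources, \cite[Section~IV]{ctv26} protects all but a vanishing fraction of the sets of size $o(\sqrt{n/\log n})$, but gives no guarantee for two symbols in the same block. Whether arbitrary subsets or contiguous substrings can be protected at the entropy rate is left open in~\cite[Section~VI]{ctv26}. Whether a single private decoder can read only a constant number of bits is left open in~\cite{ctv25}.

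We answer both questions. For every stationary ergodic source and every rate above its entropy rate, one code can protect \emph{all} sets of size $t\le\tau\sqrt n$, where $\tau>0$ is a constant, with $O(t)$ bits read per symbol. Another code protects all substrings of length $\tau n$. A converse shows that these orders cannot be improved for any source whose entropy rate is not an integer, and for many others.

Our starting point is the randomly permuted lookup table (LUT) of~\cite{ctv26}. There, one table serves all source blocks, and a few decoders together see the whole of it. We give each block its own table. These tables are far too large to be stored, so we derive them from random polynomials over a large field. A randomized encoding turns the columns of the tables into values of low-degree polynomials. We then store these polynomials so that any $t$ decoders learn only the values they need. Atypical blocks are placed in the same tables and reached through a longer address, whose extra part is compressed by a sparse linear code.

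\subsection*{Related work}

\emph{Local decoding.} Without privacy, a constant number of probes suffices at any rate above entropy; see Mazumdar \emph{et al.}~\cite{mcw15} and Tatwawadi \emph{et al.}~\cite{tbw18}. The private decoders of~\cite{ctv26} read columns of tables with order $n^{1/3}$ rows.

\emph{Collusion and cover-free families.} Families in which no set is covered by $t$ others go back to Kautz and Singleton~\cite{ks64}. We use their construction from lines, and our converse adapts the classical argument that such families need order $t^2$ points (see~\cite{dr82}). These families also appear in distributed multi-user secret sharing~\cite{sm18,cakl24}, where the secrets are not compressed. Gorbunov \emph{et al.}~\cite{gvw12} combine them with polynomial secret sharing and randomized encodings to obtain functional encryption under bounded collusion. That combination is the closest precedent for our construction, although its security is computational and it has no rate constraint.

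\emph{Algebraic and coding tools.} Randomized encodings by low-degree polynomials are due to Ishai and Kushilevitz~\cite{ik00}. Ours applies Kilian's randomization~\cite{kilian88}, twisted by the Frobenius map, to matrix products of the type used by Ben-Or and Cleve~\cite{bc92}. We also use the lifted parity-check codes studied by Guo \emph{et al.}~\cite{gks13}, whose local testability follows from Kaufman and Sudan~\cite{ks08}. Addresses are compressed by the method of Kuznetsov and Tsybakov for memories with stuck cells~\cite{kt74}, with a matrix given by an expander graph~\cite{hlw06}.

\subsection*{Paper organization}

Section~\ref{sec:main} defines privacy against coalitions and states the results. Section~\ref{sec:proof} treats arbitrary coalitions, and Section~\ref{sec:sub} treats substrings. Section~\ref{sec:conv} proves the converse, and Section~\ref{sec:concl} lists what remains open. The appendices prove two auxiliary lemmas.

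\section{Preliminaries and main results}\label{sec:main}

Logarithms are to the base two, and $nR$ stands for $\lceil nR\rceil$. We use the model of~\cite{ctv26}.

\begin{definition}[Locally decodable code]
A rate-$R$ code over a finite alphabet $\cX$ is given by a randomized encoder from $\cX^n$ to $\{0,1\}^{nR}$ and, for each $i\in[n]$, a set $\cI_i\subseteq[nR]$ and a function $f_i$. On codeword $\bo C$, decoder $i$ outputs $\hat X_i=f_i(\bo C_{\cI_i})$. The \emph{locality} of the code is $\max_i|\cI_i|$, and its error probability is $P_e^{(n)}=\Pr(\hat{\bo X}\ne\bo X)$. The code is \emph{error-free on} $\cS\subseteq\cX^n$ if every $\bo x\in\cS$ is decoded correctly with probability one.
\end{definition}

\begin{definition}[Privacy against a coalition]
For $A\subseteq[n]$, let $\cI_A=\bigcup_{i\in A}\cI_i$. A code is \emph{private against $A$ on $\cS$} if
\[
P_{\bo C_{\cI_A}\mid \bo X=\bo x}=P_{\bo C_{\cI_A}\mid \bo X=\bo x'}
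\qquad\text{for all }\bo x,\bo x'\in\cS\text{ with }\bo x_A=\bo x'_A .
\]
It is \emph{$t$-private on $\cS$} if this holds for every $A$ with $|A|\le t$.
\end{definition}

The main result is that coalitions of size up to order $\sqrt n$ can be tolerated arbitrarily close to the entropy rate.

\begin{theorem}\label{thm:main}
Consider a stationary ergodic source over a finite alphabet with entropy rate $\cH$, and let $R>\cH$. There are constants $\tau,\Gamma>0$ and sets $\cS_n\subseteq\cX^n$ with
\[
\Pr(\bo X\in\cS_n)=1-o(1)
\]
such that the following holds for all large $n$. For every integer $1\le t\le\tau\sqrt n$, some rate-$R$ code of locality at most $\Gamma t$ is error-free and $t$-private on $\cS_n$. For a finite-order Markov source, $\Pr(\bo X\notin\cS_n)$ is exponentially small in $n$.
\end{theorem}

The case $t=1$ is \cite[Theorem~1]{ctv26}, with the added guarantee of constant locality. Larger coalitions are possible if their members are consecutive.

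\begin{theorem}\label{thm:sub}
In the setting of Theorem~\ref{thm:main}, and with the same sets $\cS_n$, there are $\tau,\Gamma>0$ such that, for all large $n$, some rate-$R$ code of locality at most $\Gamma$ is error-free on $\cS_n$ and private on $\cS_n$ against every interval of length at most $\tau n$.
\end{theorem}

The converse needs only approximate privacy. We say that the \emph{leakage to $A$} is at most $\zeta$ if some channel with input $\bo X_A$ produces an output $\tilde{\bo C}$ such that $(\bo X,\tilde{\bo C})$ and $(\bo X,\bo C_{\cI_A})$ are within $\zeta$ in total variation. Privacy against $A$ on $\cS_n$ implies leakage at most $\Pr(\bo X\notin\cS_n)$.

\begin{definition}[List rate]\label{def:list}
For an integer $a\ge0$, let
\[
\gamma_a=\inf_{i\ge1}\ \min_{\mathcal L}\ \Pr\bigl(X_i\notin\mathcal L(X^{i-1})\bigr),
\]
where $\mathcal L$ ranges over the maps from $\cX^{i-1}$ to subsets of $\cX$ of size at most $2^a$. The \emph{list rate} $\cH^*$ is the smallest $a$ with $\gamma_a=0$.
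\end{definition}

By Fano's inequality, $\lceil\cH\rceil\le\cH^*\le\lceil\log|\cX|\rceil$. Hence $\cH^*=1$ for every binary source with $\cH>0$. A memoryless source with full support has $\cH^*=\lceil\log|\cX|\rceil$, the rate of uncompressed storage.

\begin{theorem}\label{thm:conv}
Consider a stationary source and a sequence of rate-$R$ codes with $\cH\le R<\cH^*$ and $P_e^{(n)}=o(1)$. Let $\zeta_n=o(1)$.
\begin{itemize}
\item[i.] If the leakage to every set of size at most $t_n$ is at most $\zeta_n$, then
\[
t_n\le\bigl(\sqrt{2(R-\cH)}+o(1)\bigr)\sqrt n,
\]
and the locality exceeds $t_n$ for all large $n$.
\item[ii.] If the leakage to every interval of length at most $\ell_n\le n$ is at most $\zeta_n$, then
\[
\ell_n\le\Bigl(\frac{R-\cH}{\cH^*-\cH}+o(1)\Bigr)n .
\]
\end{itemize}
\end{theorem}

Together, the three theorems locate both thresholds.

\begin{corollary}
Consider a stationary ergodic source with $\cH<\cH^*$, for instance a binary one with $0<\cH<1$. All rates above $\cH$ are achievable with privacy against all sets of size at most $t_n$ if and only if $t_n=o(\sqrt n)$. They are achievable with privacy against all intervals of length at most $\ell_n$ if and only if $\ell_n=o(n)$.
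\end{corollary}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

After enlarging the alphabet, we may assume that $\cX=\F_2^s$. The source sequence is cut into $K$ blocks of a constant length $b$, and $(k,r)\in[K]\times[b]$ denotes position $r$ of block $k$. The proof has three steps.
\begin{itemize}
\item In Section~\ref{sec:lut}, we encode one block with the help of a random seed. Each decoder needs a page number, a row number, and a key computed from the seed. No coalition learns more than its own symbols, even if the block is atypical.
\item In Section~\ref{sec:pages}, we compress the page numbers. This reduces the theorem to the problem of storing the keys.
\item In Section~\ref{sec:keys}, we store the keys using one bit per block.
\end{itemize}

\subsection{Paged LUT}\label{sec:lut}

We permute a table that contains every word of $\cX^b$. The words of a base set $\cT$ are repeated so often that they can usually be found on any page.

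\begin{lemma}[Paged LUT]\label{lem:lut}
Let $\delta\le1/2$ be a power of $1/2$, and let $\cT\subseteq\cX^b$ be nonempty. Let
\[
\sigma=\bigl\lceil2\delta^{-2}\ln(2^{2sb}/\delta)\bigr\rceil,
\]
and let $M$ be the smallest power of two greater than $\sigma|\cT|$. There exist an integer $\nu\ge1$, key functions $F_1,\ldots,F_b$ from $\F_2^\nu$ to bit strings of a fixed length, a set $\Omega\subseteq\F_2^\nu$ with $|\Omega|\le3\delta2^\nu$, and a randomized rule with the following properties. The rule maps a word $u\in\cX^b$ and a seed $\omega\in\F_2^\nu$ to a page number $z\in\cX^b$ and a row number $j\in[M]$, and
\begin{itemize}
\item[i.] $(z,j,F_r(\omega))$ determines $u_r$;
\item[ii.] for uniform $\omega$ and any $D\subseteq[b]$, possibly empty, the law of $(z,j,(F_r(\omega))_{r\in D})$ depends on $u$ only through $u_D$;
\item[iii.] for each $u\in\cT$ and $\omega\notin\Omega$, the page number is uniform over $\cX^b$.
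\end{itemize}
\end{lemma}

\begin{proof}
Since $M\ge\sigma|\cT|+1$, there is a multiset of $2^{sb}M$ words that contains each word of $\cX^b$ at least once and each word of $\cT$ at least $\sigma2^{sb}$ times. A \emph{table} is a map $T:\cX^b\times[M]\to\cX^b$ whose values form this multiset. Let $\mu_{T,u}(z)$ be the fraction of the copies of $u$ that lie on page $z$. Call $T$ \emph{balanced} if
\[
\mu_{T,u}(z)\ge(1-\delta)2^{-sb}\qquad\text{for all }u\in\cT,\ z\in\cX^b .
\]
In a uniformly random table, the number of copies of $u\in\cT$ on a page is hypergeometric with mean at least $\sigma$. The Chernoff bound holds for sampling without replacement~\cite{hoeffding63}, so the table is unbalanced with probability at most $2^{2sb}e^{-\delta^2\sigma/2}\le\delta$.

The seed has three parts. The first selects either a table $T$, all tables being equally likely, or a symbol $\perp$. The symbol $\perp$ absorbs the remainder when a power of two is divided by the number of tables, and has probability at most $\delta$ if this part is long enough. The second part is a pad $v\in\cX^b$. The third determines a coin $\chi\in\{0,1\}$ with $\Pr(\chi=1)=\delta$. Let $\Omega$ consist of the seeds that give $\perp$, an unbalanced table, or $\chi=1$.

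If the seed gives $\perp$, set $F_r(\omega)=(\perp,v_r)$, $z=u+v$, and $j=1$. Otherwise, $F_r(\omega)$ is the $r$th column of $T$, and $z$ is drawn as follows. If $u\in\cT$ and $T$ is balanced, write
\[
\mu_{T,u}=(1-\delta)\,\mathrm{Unif}(\cX^b)+\delta\mu'
\]
with $\mu'$ a distribution, and draw $z$ uniformly if $\chi=0$ and from $\mu'$ if $\chi=1$. In the remaining cases, draw $z$ from $\mu_{T,u}$. Page $z$ always contains $u$, and we draw $j$ uniformly subject to $T(z,j)=u$. Properties i and iii follow.

For ii, note that the probability of $\perp$ does not depend on $u$. Given $\perp$, the page number is uniform and $v_D=z_D+u_D$. Given that a table is selected, $(T,z,j)$ is uniform over the triples with $T(z,j)=u$. Let $T_D$ be the table restricted to the columns in $D$. The law of $(T_D,z,j)$ is invariant under permutations of the address set $\cX^b\times[M]$. These permutations act transitively on the triples in which $T_D$ lists the restricted multiset and $T_D(z,j)=u_D$. The law is therefore uniform over this set, which depends only on $u_D$.
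\end{proof}

\subsection{Compression of page numbers}\label{sec:pages}

A page number is as long as an uncompressed block. By Lemma~\ref{lem:lut}.iii, however, most blocks can use any page. We therefore read the page numbers off a low-rate linear code, and prescribe them only where necessary.

For a binary matrix $G$ and a set $B$ of rows, let $\cN(B)$ be the set of columns having a one in some row of $B$. We write $|\lambda|$ for the Hamming weight of $\lambda$. The next lemma is proved in Appendix~A.

\begin{lemma}[Sparse matrices]\label{lem:exp}
For every $\varepsilon\in(0,1)$ there is $\rho\in(0,1)$ such that, for all large $K$, some binary matrix $G$ with $K$ rows, at most $\varepsilon K$ columns, and eight ones per row satisfies the following.
\begin{itemize}
\item[i.] Any set of at most $\rho K$ rows is linearly independent.
\item[ii.] Each $B\subseteq[K]$ with $|B|\le\rho K/8$ has a superset $\bar B$ with $|\bar B|\le4|B|$ such that, for $\lambda\in\F_2^K$,
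\[
|\lambda|\le\rho K\ \text{ and }\ \supp(\lambda G)\subseteq\cN(B)\quad\Longrightarrow\quad\supp(\lambda)\subseteq\bar B .
\]
\item[iii.] If $B$ lies in an interval of length at most $\rho K/8$, then $\bar B=B$.
\end{itemize}
\end{lemma}

\begin{definition}[Key store]\label{def:store}
A \emph{key store} for $F_1,\ldots,F_b$ consists of jointly distributed seeds $\bo\omega=(\omega_1,\ldots,\omega_K)$ and a string $\bo W$ of at most $K$ bits, together with fixed sets $\cJ_{k,r}$ of positions of $\bo W$, such that
\begin{itemize}
\item[i.] $\bo W_{\cJ_{k,r}}$ determines $F_r(\omega_k)$;
\item[ii.] with probability one, no value occurs more than $2^{1-\nu}K$ times in $\bo\omega$.
\end{itemize}
For $A\subseteq[K]\times[b]$, let $\cJ_A=\bigcup_{(k,r)\in A}\cJ_{k,r}$. The store \emph{protects} $A$ if the law of $\bo W_{\cJ_A}$ given $\bo\omega$ depends only on $(F_r(\omega_k))_{(k,r)\in A}$. It is \emph{fresh on} $B\subseteq[K]$ if the seeds $\omega_k$, $k\in B$, are independent and uniform.
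\end{definition}

\begin{proposition}[From key stores to codes]\label{prop:code}
Take $\varepsilon,\rho,G$ as in Lemma~\ref{lem:exp}, and apply Lemma~\ref{lem:lut} with $\delta\le\rho/14$. Let $\cS$ be the set of sequences of $K$ blocks of which at most $\delta K$ lie outside $\cT$. Any key store yields a code of length at most
\begin{equation}\label{eq:length}
\underbrace{K\log M}_{\text{rows}}+\underbrace{\varepsilon sbK}_{\text{pages}}+\underbrace{K}_{\text{keys}}
\end{equation}
that is error-free on $\cS$, and in which decoder $(k,r)$ reads $|\cJ_{k,r}|+8sb+\log M$ bits.

Let $A$ be a set of positions and $B$ the set of blocks it meets. If $|B|\le\rho K/8$, and the store protects $A$ and is fresh on $\bar B$, then the code is private against $A$ on $\cS$.
\end{proposition}

\begin{proof}
\emph{Encoding and decoding.} Let $\bo x\in\cS$ have blocks $u^{(1)},\ldots,u^{(K)}$. Draw $(\bo\omega,\bo W)$ from the store, and let
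\[
\cF=\{k:\ u^{(k)}\notin\cT\ \text{or}\ \omega_k\in\Omega\}.
\]
By Definition~\ref{def:store}.ii, $|\cF|\le\delta K+6\delta K\le\rho K/2$. For $k\in\cF$, draw the page numbers $z_k$ independently according to the rule of Lemma~\ref{lem:lut}. Next draw a vector $\bo c$, with one entry in $\cX^b$ for each column of $G$, uniformly subject to
\[
(G\bo c)_k=z_k,\qquad k\in\cF .
\]
Solutions exist by Lemma~\ref{lem:exp}.i. Set $z_k=(G\bo c)_k$ for $k\notin\cF$; the rule gives this value positive probability by Lemma~\ref{lem:lut}.iii. Finally, draw the row numbers $j_k$ independently from the rule, conditioned on the page numbers. The codeword is
\[
(j_1,\ldots,j_K,\ \bo c,\ \bo W).
\]
Decoder $(k,r)$ reads $j_k$, the eight entries of $\bo c$ that add up to $z_k$, and $\bo W_{\cJ_{k,r}}$. It makes no error, by Lemma~\ref{lem:lut}.i.

\emph{Privacy.} Define
\[
V=\Bigl((z_k,j_k)_{k\in\bar B},\ (F_r(\omega_k))_{(k,r)\in A}\Bigr).
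\]
We show that the law of $V$ depends only on $\bo x_A$, and that the coalition's observation is obtained from $V$ by a channel that does not depend on $\bo x$.

Condition on $\bo\omega$, and let $Y=\cF\cup\bar B$. Since $|Y|\le\rho K$, the rows in $Y$ are linearly independent. Hence the $z_k$ with $k\in Y\setminus\cF$ are independent and uniform given $\bo z_\cF$, as the rule prescribes for these blocks. So, given $\bo\omega$, the pairs $(z_k,j_k)$, $k\in\bar B$, are independent and each follows the rule. The store is fresh on $\bar B$, so the parts of $V$ belonging to different blocks are independent. By Lemma~\ref{lem:lut}.ii, the law of $V$ depends only on $\bo x_A$.

Now condition on $\bo\omega$, $\bo W$, $\bo z_Y$, and $\bo j_{\bar B}$. Then $\bo c$ is uniform over the solutions of $(G\bo c)_k=z_k$, $k\in Y$. Its restriction $\bo c_{\cN(B)}$ is uniform over the projection of this affine space. The projection is defined by the equations
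\[
(\lambda G)\bo c=\lambda\bo z,\qquad \supp(\lambda)\subseteq Y,\quad\supp(\lambda G)\subseteq\cN(B).
\]
By Lemma~\ref{lem:exp}.ii, replacing $Y$ by $\bar B$ leaves this system unchanged. The conditional law of $\bo c_{\cN(B)}$ is thus determined by $\bo z_{\bar B}$ alone.

Finally, $\bo W$ is independent of $(\bo c,\bo j)$ given $\bo\omega$, and the store protects $A$. Given $V$, therefore, $\bo c_{\cN(B)}$ and $\bo W_{\cJ_A}$ are independent, with laws determined by $V$. The observation $(\bo j_B,\bo c_{\cN(B)},\bo W_{\cJ_A})$ is obtained from $V$ as claimed.
\end{proof}

The remaining ingredient is the following.

\begin{proposition}[Key stores for arbitrary coalitions]\label{prop:store}
For any key functions $F_1,\ldots,F_b$ there are $\tau_0,\Gamma_0>0$ with the following property. For all integers $K$ and $1\le t\le\tau_0\sqrt K$, some key store with $|\cJ_{k,r}|\le\Gamma_0t$ protects every set of at most $t$ positions and is fresh on every set of at most $4t$ blocks.
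\end{proposition}

We deduce the theorem now, and prove the proposition in Section~\ref{sec:keys}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\varepsilon\in(0,1/2)$ with $\cH+(2s+2)\varepsilon<R$. Take $\rho$ from Lemma~\ref{lem:exp}, and let $\delta\le\rho/14$ be a power of $1/2$.

Let $b$ be a large constant and $a=b-\lfloor\varepsilon b\rfloor$. By the Shannon--McMillan theorem, there is a set $\mathcal G\subseteq\cX^a$ with
\[
|\mathcal G|\le2^{a(\cH+\varepsilon)},\qquad\Pr(X^a\notin\mathcal G)\le\varepsilon\delta/4 .
\]
Let $\cT$ consist of the words of length $b$ that have a substring in $\mathcal G$. Then
\[
|\cT|\le b\,2^{b(\cH+(s+1)\varepsilon)} .
\]
Pad the source sequence with zeros to $K=\lceil n/b\rceil$ blocks, and let $\cS_n$ be the set of sequences with at most $\delta K$ blocks outside $\cT$.

By the ergodic theorem, with probability $1-o(1)$, at most $\varepsilon\delta n/2$ of the length-$a$ windows of $\bo X$ lie outside $\mathcal G$. An unpadded block outside $\cT$ contains at least $\varepsilon b$ such windows. On this event, at most $\delta n/(2b)+1\le\delta K$ blocks lie outside $\cT$, for large $n$. Hence $\Pr(\bo X\in\cS_n)=1-o(1)$.

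If the source is Markov of finite order, its sliding windows of a large enough fixed length form an irreducible finite-state chain. An empirical average along such a chain exceeds its stationary mean by a fixed amount with exponentially small probability~\cite[Section~3.1]{dz98}. This gives the exponential bound.

Now apply Propositions~\ref{prop:code} and~\ref{prop:store}, with $\tau=\tau_0/\sqrt b$. A set of at most $t\le\tau\sqrt n$ positions meets a set $B$ of at most $t$ blocks. For large $n$ we have $t\le\rho K/8$ and $|\bar B|\le4t$. The code is therefore error-free and $t$-private on $\cS_n$, and its locality is $O(t)$. Since $\log M=\log|\cT|+O(\log b)$, by~\eqref{eq:length} its rate is at most
\[
\cH+(2s+1)\varepsilon+O\Bigl(\frac{\log b}{b}\Bigr)+o(1),
\]
where the implied constant depends only on $s$ and $\delta$. This is below $R$ when $b$, and then $n$, are large enough.
\end{proof}

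\subsection{Private storage of the keys}\label{sec:keys}

Throughout this section,
\[
Q=2^h,\qquad q=Q^4,\qquad N=q^2=2^m,\qquad\F=\F_N,
\]
so that $\F_Q\subset\F_q\subset\F$. The trace $\Tr(x)=\sum_{i=0}^{m-1}x^{2^i}$ is an $\F_2$-linear map from $\F$ onto $\F_2$.

The seed bits will be traces of the values of random polynomials of degree $O(t)$. We can store low-degree polynomials cheaply, but the trace has degree $N/2$. The next lemma avoids this loss by leaving the repeated squaring to the decoder.

\begin{lemma}[Low-degree encoding of traces]\label{lem:re}
Let $f:\F_2^\nu\to\F_2$. There is a polynomial map $P(g,\xi)$ over $\F$, of degree at most $\nu+3$, with the following properties. It has inputs $g\in\F^\nu$, $O(m)$ further inputs $\xi$, and $O(m)$ outputs, where the implied constants depend only on $\nu$. The value $P(g,\xi)$ determines the bit $f(\Tr g_1,\ldots,\Tr g_\nu)$. For uniform $\xi$, its law depends on $g$ only through this bit.
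\end{lemma}

\begin{proof}
Let $\mathsf U$ be the group of upper triangular matrices over $\F$ with unit diagonal, indexed by $\{0,\ldots,\nu\}$, and let $E_{i,j}$ denote the matrix units. In characteristic two,
\[
\bigl((I+aE_{0,l-1})(I+a'E_{l-1,l})\bigr)^2=I+aa'E_{0,l},\qquad2\le l\le\nu .
\]
By induction, $I+a_1\cdots a_\nu E_{0,\nu}$ is a fixed word in the matrices $I+a_lE_{l-1,l}$.

Let $y_l=\Tr g_l$. Write $f(y)$ as a sum of monomials $a_1\cdots a_\nu$ with $a_l\in\{y_l,1\}$, using $1+1$ if $f=0$. Concatenating the corresponding words gives
\[
I+f(y)E_{0,\nu}=\prod_{i=0}^{w-1}\bigl(I+\Tr(\alpha_i)E^{(i)}\bigr).
\]
Here $w$ is bounded in terms of $\nu$, each $E^{(i)}$ is some $E_{l-1,l}$, and each $\alpha_i$ is one of the variables $g_l$ or a fixed element of trace one.

Let $\phi$ square every entry of a matrix. It is an automorphism of $\mathsf U$, its $m$th power is the identity, and
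\[
I+\Tr(\alpha_i)E^{(i)}=\prod_{j=0}^{m-1}\phi^j\bigl(I+\alpha_iE^{(i)}\bigr).
\]
Set $d=wm$, and let $S_j=I+\alpha_iE^{(i)}$ for $im\le j<(i+1)m$. Then
\[
I+f(y)E_{0,\nu}=\prod_{j=0}^{d-1}\phi^j(S_j).
\]
Let $\xi$ list the entries above the diagonal of matrices $Z_1,\ldots,Z_{d-1}\in\mathsf U$, and let $Z_0=Z_d=I$. The output of $P$ consists of the entries of
\[
Y_j=Z_j^{-1}\,S_j\,\phi(Z_{j+1}),\qquad0\le j<d .
\]
Since $Z^{-1}=\sum_{i=0}^{\nu}(I-Z)^i$ on $\mathsf U$, these entries have degree at most $\nu+1+2$. The factors $Z_j$ cancel in pairs in
\begin{equation}\label{eq:tele}
\prod_{j=0}^{d-1}\phi^j(Y_j)=I+f(y)E_{0,\nu},
\end{equation}
so the output determines $f(y)$.

For fixed $g$, the map $\xi\mapsto(Y_j)_j$ is injective, because $Z_j$ and $Y_j$ determine $Z_{j+1}$. There are $|\mathsf U|^{d-1}$ values of $\xi$, and equally many solutions of~\eqref{eq:tele} in $\mathsf U^d$. For uniform $\xi$, the output is therefore uniform over these solutions.
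\end{proof}

To store low-degree polynomials, we embed them in a small space spanned by sparse functions. For $x,y\in\F$, define $\ell_{x,y}:\F\to\F_2$ by
\[
\ell_{x,y}=\sum_{\alpha\in\F_Q}\bo 1_{\{x+\alpha y\}} .
\]
This is the indicator of an affine $\F_Q$-line if $y\ne0$, and is zero otherwise. Let $\cU$ be the $\F_2$-span of these functions. We view $\cU^\kappa$ as a space of functions from $\F$ to $\F_2^\kappa$.

The \emph{line sums} of a function $\lambda:\F\to\F_2^\kappa$ are the vectors $\sum_{\alpha\in\F_Q}\lambda(x+\alpha y)$. Let $\rej(\lambda)$ be the fraction of pairs $(x,y)$ for which the line sum is nonzero. Two functions are \emph{equivalent} if they have the same line sums. They then have the same inner product $\langle\lambda,v\rangle=\sum_p\lambda(p)\cdot v(p)$ with every $v\in\cU^\kappa$.

The dual of $\cU$ is a lifted parity-check code, and parts i and ii below are versions of known facts about it~\cite{gks13,ks08}. Appendix~B contains a full proof.

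\begin{lemma}[The span of lines]\label{lem:lift}
Let $h\ge4$ and $\eta=2^{-38}$.
\begin{itemize}
\item[i.] $\dim\cU\le N^{1-\eta}$.
\item[ii.] If $\rej(\lambda)\le1/(4Q^2)$, then $\lambda$ is equivalent to a function supported on at most $2\rej(\lambda)N/Q$ points.
\item[iii.] $\cU$ contains the indicator of every affine $\F_q$-line. After identifying $\F$ with $\F_2^m$, the space $\cU^m$ contains every polynomial function $\F\to\F$ of degree less than $q$.
\end{itemize}
\end{lemma}

\begin{lemma}[Private storage of $\cU^\kappa$]\label{lem:lin}
Let $N$ be large enough, let $t$ be a power of two, and suppose that $1\le\kappa\le t\le q/140$. Set $L=\lceil20\kappa N^{1-\eta}\rceil$. The functions $v\in\cU^\kappa$ have a randomized encoding into $L+140tq$ bits with the following properties. Each value $v(p)$ is determined by a fixed set $\cJ_p$ of at most $L/t+140t$ bits. For every $A\subseteq\F$ with $|A|\le t$, the law of the bits in $\bigcup_{p\in A}\cJ_p$ depends only on the restriction of $v$ to $A$.
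\end{lemma}

\begin{proof}
We write $v$ as a random combination of sparse generators and store the coefficients. There are two families of generators. The first ensures that any linear functional of $v$ visible to a coalition involves only $O(t)$ points. The second ensures that these points belong to the coalition.

\emph{First family.} Let $w=N/(16tQ)$. This is an integer, and $w\ge Q^3/16\ge4Q^2$ for $Q\ge64$. Draw $L$ independent generators of the form
\[
\psi=\sum_{i=1}^w\beta_i\,\ell_{x_i,y_i},
\]
with all $\beta_i\in\F_2^\kappa$ and $x_i,y_i\in\F$ independent and uniform. We claim that, with positive probability,
\begin{itemize}
\item[(a)] at each point, at most $L/(8t)$ of these generators are nonzero;
\item[(b)] if $\rej(\lambda)\ge1/w$, more than $L/8$ of them satisfy $\langle\lambda,\psi\rangle=1$.
\end{itemize}
Indeed, $\Pr(\psi(p)\ne0)\le wQ/N=1/(16t)$, so (a) fails with probability at most $Ne^{-L/(48t)}$ by the Chernoff bound. If $\rej(\lambda)\ge1/w$, then
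\[
\Pr(\langle\lambda,\psi\rangle=1)=\tfrac12\bigl(1-(1-\rej(\lambda))^w\bigr)>0.3 .
\]
By Hoeffding's inequality, (b) fails for this $\lambda$ with probability at most $e^{-L/20}$. There are $2^{\kappa\dim\cU}\le2^{L/20}$ equivalence classes, so (b) fails with probability at most $(2/e)^{L/20}$. Since $L/t\ge N^{1/4}$, both failure probabilities tend to zero. Fix a family satisfying (a) and (b).

\emph{Second family.} View $\F$ as a plane over $\F_q$, and choose $140t$ of its $q+1$ directions. Assign to each chosen direction $a$ a vector $\beta_a\in\F_2^\kappa$ so that
\begin{itemize}
\item[(c)] each nonzero $u\in\F_2^\kappa$ satisfies $u\cdot\beta_a=1$ for more than $35t$ directions $a$.
\end{itemize}
A uniformly random assignment fails with probability at most $2^\kappa e^{-17t}<1$. For each affine $\F_q$-line in a chosen direction $a$, take as a generator the function equal to $\beta_a$ on the line and to zero elsewhere. These $140tq$ generators lie in $\cU^\kappa$ by Lemma~\ref{lem:lift}.iii.

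\emph{Spanning.} We claim that, whenever $|A|\le t$,
\begin{equation}\label{eq:span}
\text{the generators that vanish on $A$ span }\{v\in\cU^\kappa:\ v|_A=0\}.
\end{equation}
Let $\lambda$ be orthogonal to all generators that vanish on $A$. By duality, it suffices to show that $\lambda$ is equivalent to a function supported on $A$.

By (a), all but at most $L/8$ generators of the first family vanish on $A$. By (b), $\rej(\lambda)<1/w$. Lemma~\ref{lem:lift}.ii then gives an equivalent function $\lambda'$ supported on at most $2N/(wQ)=32t$ points.

Suppose that $\lambda'(p)\ne0$ for some $p\notin A$. At most $33t$ of the $\F_q$-lines through $p$ contain another point of $A\cup\supp(\lambda')$. By (c), one of the remaining lines has a chosen direction $a$ with $\lambda'(p)\cdot\beta_a=1$. Its generator vanishes on $A$ and is not orthogonal to $\lambda'$. This contradiction proves~\eqref{eq:span}.

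\emph{Encoding.} Let $\psi_1,\psi_2,\ldots$ list both families. By~\eqref{eq:span} with $A=\emptyset$, they span $\cU^\kappa$. Encode $v$ by a uniformly random binary solution $\bo W$ of $\sum_iW_i\psi_i=v$. The set $\cJ_p=\{i:\psi_i(p)\ne0\}$ has the stated size, and its bits determine $v(p)$.

If $v$ and $v'$ agree on $A$, then by~\eqref{eq:span} their difference has a coefficient vector that is zero on $\bigcup_{p\in A}\cJ_p$. Adding this vector maps the encodings of $v$ bijectively onto those of $v'$, and changes none of the observed bits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:store}]
All constants in this proof may depend on $\nu$, $b$, and the key functions.

\emph{Parameters.} Let $\theta$ be a power of $1/2$ with
\[
\theta\le\min\Bigl\{2^{-\nu-3},\ \frac1{6(\nu+3)},\ \frac1{560b}\Bigr\},
\]
and let $h_0$ be a large constant. Take the smallest $h\ge h_0$ with $\theta q\ge t$. Replacing $t$ by $\theta q$ increases it by at most a constant factor, so we assume that $t=\theta q$. If $\tau_0$ is small enough, then $N=(t/\theta)^2\le K/3$.

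Divide the blocks into $\lceil K/N\rceil$ zones of at most $N$ blocks, and label the blocks of each zone by distinct points $p\in\F$. Different zones use independent randomness and disjoint parts of $\bo W$. We describe one zone.

\emph{Seeds.} Fix $\alpha_1,\ldots,\alpha_\nu\in\F$ linearly independent over $\F_2$. Let
\[
g_l(x)=\alpha_lx^{4t+1}+\sum_{i=0}^{4t-1}g_{l,i}x^i,\qquad
\omega_p=\bigl(\Tr g_1(p),\ldots,\Tr g_\nu(p)\bigr),
\]
where the $g_{l,i}$ are independent and uniform in $\F$. By interpolation, any $4t$ seeds are independent and uniform.

Weil's bound states that a polynomial $g$ over $\F$ of odd degree $d$ satisfies $|\sum_{p}(-1)^{\Tr g(p)}|\le(d-1)\sqrt N$; see~\cite[Theorem~5.38]{ln97}. Every nonzero $\F_2$-combination of the $g_l$ has degree $4t+1$, whatever the random coefficients are. By Fourier inversion on $\F_2^\nu$, each seed value occurs in the zone at most
\[
2^{-\nu}N+4t\sqrt N\le\tfrac32\,2^{-\nu}N
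\]
times. Over all zones, it occurs at most $\frac32\,2^{-\nu}(K+N)\le2^{1-\nu}K$ times. This is Definition~\ref{def:store}.ii.

\emph{Keys.} For each $r\in[b]$, apply Lemma~\ref{lem:re} to every bit of $F_r$, with separate variables $\xi$, and let $P_r$ be the concatenation of the resulting maps. Substitute the polynomials $g_l$ for the inputs $g$, and independent uniformly random polynomials of degree less than $t$ for the variables $\xi$. This gives
\[
v_r(x)=P_r\bigl(g(x),\xi^{(r)}(x)\bigr),
\]
a vector of $O(m)$ polynomials of degree at most $(\nu+3)(4t+1)<q$. By Lemma~\ref{lem:lift}.iii, $v_r\in\cU^\kappa$ with $\kappa=O(m^2)$. If $h_0$ is large, then $\kappa\le t$. Store $v_1,\ldots,v_b$ by independent applications of Lemma~\ref{lem:lin}. Decoder $(p,r)$ reads the bits that determine $v_r(p)$, and this value determines $F_r(\omega_p)$.

\emph{Protection.} Let $A$ be a set of at most $t$ positions in the zone, and condition on the polynomials $g_l$. By Lemma~\ref{lem:lin}, the bits read by $A$ are obtained by a fixed channel from the values $v_r(p)$, $(p,r)\in A$. The vectors $\xi^{(r)}(p)$, $(p,r)\in A$, are independent and uniform. By Lemma~\ref{lem:re}, the values $v_r(p)$ are therefore independent, and the law of each depends only on $F_r(\omega_p)$. Averaging over the $g_l$ consistent with $\bo\omega$ shows that the store protects $A$. Protection and freshness extend to sets that meet several zones, because the zones are independent.

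\emph{Space complexity and locality.} We have $L=O(m^2N^{1-\eta})=o(N)$. For large $h_0$, a zone occupies at most
\[
b(L+140\theta N)\le N/2
\]
bits, so the whole store occupies at most $(K+N)/2\le K$ bits. For large $h_0$ we also have $L\le\theta^2N=t^2$, so each decoder reads at most $141t$ bits of the store.
\end{proof}

\section{Private recovery of substrings}\label{sec:sub}

When coalitions are intervals, distant blocks can share a seed, and a much simpler key store suffices.

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Keep the parameters and the sets $\cS_n$ from the proof of Theorem~\ref{thm:main}. Let $\ell=\lfloor\tau_1K\rfloor$ for a small constant $0<\tau_1\le\min\{\rho/8,2^{-\nu}\}$. Let $y_0=0,y_1,y_2,\ldots$ run through $\F_2^\nu$ periodically, with period $2^\nu$. Draw $\omega_1,\ldots,\omega_\ell$ independently and uniformly, and set
\[
\omega_{k+i\ell}=\omega_k+y_i,\qquad k\in[\ell],\ i\ge0 .
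\]
Any $\ell$ consecutive seeds are independent and uniform. Each value occurs exactly $\ell$ times in a period of $2^\nu\ell$ blocks, and hence at most $2^{-\nu}K+\ell\le2^{1-\nu}K$ times in all.

Let $\bo W$ list $F_r(\omega_k+y)$ for all $k\in[\ell]$, $r\in[b]$, and $y\in\F_2^\nu$. This takes $O(\ell)$ bits, which is at most $K$ if $\tau_1$ is small. Each decoder reads only its own key, so the store protects every set and has constant locality.

An interval of at most $(\ell-1)b$ positions meets a set $B$ of at most $\ell$ consecutive blocks. By Lemma~\ref{lem:exp}.iii, $\bar B=B$, and the store is fresh on this set. Proposition~\ref{prop:code} gives the theorem with $\tau=\tau_1/2$.
\end{proof}

\section{When collusion incurs a rate penalty}\label{sec:conv}

A coalition learns little about the source, so the bits it reads must be almost entirely redundant. We show that some coalition reads many bits.

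\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Call a set \emph{admissible} if the leakage to it is at most $\zeta_n$. Let $\epsilon_n=P_e^{(n)}+\zeta_n$, and let $\gamma=\gamma_{\cH^*-1}>0$ be as in Definition~\ref{def:list}.

\emph{Step 1: an admissible set reads few bits.} Let $A$ be admissible. Given $\bo X_A$, simulate $\bo C_{\cI_A}$, fill in the other codeword bits in all possible ways, and decode. This gives a list of at most $2^{nR-|\cI_A|}$ sequences that contains $\bo X$ with probability at least $1-\epsilon_n$. By Fano's inequality for lists,
\[
H(\bo X\mid\bo X_A)\le nR-|\cI_A|+1+\epsilon_nn\log|\cX| .
\]
Since $H(\bo X)\ge n\cH$, we obtain, uniformly in $A$,
\begin{equation}\label{eq:few}
|\cI_A|\le n(R-\cH)+H(\bo X_A)+o(n).
\end{equation}

\emph{Step 2: most decoders need $\cH^*$ new bits.} Fix $D\subseteq[n]$. Call $i$ \emph{cheap} if there is an admissible set $A\subseteq D\cup[i-1]$ with $|\cI_i\setminus\cI_A|\le\cH^*-1$. We claim that, for large $n$, at most $\gamma^{-2}|D|\log|\cX|$ indices are cheap.

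Let $i$ be cheap. Simulate $\bo C_{\cI_A}$ and try all values of the other bits of $\cI_i$. After fixing the randomness of the simulation, we get a list $\mathcal L(X^{i-1},\bo X_D)$ of at most $2^{\cH^*-1}$ symbols that contains $X_i$ with probability at least $1-\epsilon_n$.

Now replace $\bo X_D$ by a variable that has the same law given $X^{i-1}$, but is conditionally independent of $X_i$. By the definition of $\gamma$, the list then contains $X_i$ with probability at most $1-\gamma$. The divergence of the original joint law from the modified one is $I(X_i;\bo X_D\mid X^{i-1})$. For large $n$, Pinsker's inequality gives
\[
I(X_i;\bo X_D\mid X^{i-1})\ge2(\gamma-\epsilon_n)^2\ge\gamma^2 .
\]
Summed over all $i\in[n]$, these mutual informations equal $H(\bo X_D)\le|D|\log|\cX|$. This proves the claim.

\emph{Step 3: arbitrary coalitions.} Let $t=\min\{t_n,\lfloor n^{2/3}\rfloor\}$. We claim that, for large $n$ and every $D$ with $|D|\le t$,
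\begin{equation}\label{eq:grow}
|\cI_i\setminus\cI_D|>t-|D|\qquad\text{for some }i\in[n].
\end{equation}
Suppose that this fails for some $D$, and fix $i$. For each bit of $\cI_i\setminus\cI_D$ that is read by a decoder in $[i-1]$, add one such decoder to $D$. The resulting set $A_i\subseteq D\cup[i-1]$ has size at most $t$, so it is admissible. Moreover,
\[
\cI_i\setminus\cI_{A_i}=\cI_i\setminus\cI_{D\cup[i-1]} .
\]
These sets are disjoint for different $i$. By Step~2, all but $O(t)$ of them have at least $\cH^*$ elements. Thus $nR\ge(n-o(n))\cH^*$, which contradicts $R<\cH^*$. This proves~\eqref{eq:grow}.

Starting from $D=\emptyset$ and applying~\eqref{eq:grow} $t$ times, we obtain a set $A$ of size $t$ with
\[
|\cI_A|\ge t+(t-1)+\cdots+1\ge t^2/2 .
\]
By~\eqref{eq:few}, $t^2/2\le n(R-\cH)+o(n)$. In particular $t=t_n$ for large $n$, and the bound on $t_n$ follows. The bound on the locality is~\eqref{eq:grow} with $D=\emptyset$.

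\emph{Step 4: intervals.} Every prefix of $[\ell_n]$ is admissible. By Step~2 with $D=\emptyset$, no index is cheap, so $|\cI_i\setminus\cI_{[i-1]}|\ge\cH^*$ for all $i\le\ell_n$. Since $H(X^{\ell_n})=\ell_n\cH+o(n)$, inequality~\eqref{eq:few} yields
\[
\ell_n\cH^*\le|\cI_{[\ell_n]}|\le n(R-\cH)+\ell_n\cH+o(n).
\]
Rearranging gives part ii.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

At any rate strictly between $\cH$ and $\cH^*$, the largest tolerable coalition has size $\Theta(\sqrt n)$, and the longest tolerable substring has length $\Theta(n)$. The optimal locality of a $t$-private code is $\Theta(t)$ for $1\le t\le\tau\sqrt n$.

We have not determined the constants. Those of the construction are very poor, partly because of the exponent $\eta$ in Lemma~\ref{lem:lift}, and several of its components are obtained by random selection. The exact tradeoff between $R-\cH$ and $t/\sqrt n$ remains open, as does the design of practical codes. The converse says nothing when $\cH=\cH^*$. Some exception is necessary, since fair coin flips can be stored as they are.

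Finally, a coalition here observes the union of the fixed sets read by its members. Theorem~\ref{thm:conv} does not cover adaptive decoders, or decoders designed separately for each requested subset, and larger subsets may be recoverable in those models.

\section*{Appendix A: Proof of Lemma~\ref{lem:exp}}

Fix a prime $p\ge32/\varepsilon$, and let $w=\lceil K/p^2\rceil$ and $\rho=10^{-3}p^{-4}$. Divide the rows into consecutive runs of length $w$, the last possibly shorter, and label the runs by distinct pairs $(\alpha,\beta)\in\F_p^2$. Take $8p$ groups of $2w$ columns, indexed by $[8]\times\F_p$. The number of columns is $16pw\le\varepsilon K$ for large $K$.

For each run $(\alpha,\beta)$ and each $i\in[8]$, choose an independent uniformly random injection from the run into the group $(i,\alpha i+\beta)$. Each row has ones at its eight images. Rows of the same run share no column, and two different runs share at most one group.

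We first show that, with positive probability,
\begin{equation}\label{eq:exp}
|\lambda G|\ge4|\lambda|\qquad\text{whenever }|\lambda|\le\rho K .
\end{equation}
Fix a set of $a\le\rho K$ rows, and reveal their $8a$ ones in turn. Each is uniform over at least $w$ columns, of which at most $a$ have been hit before. If at most $2a$ of them land in a column hit before, then at least $4a$ columns are hit exactly once, and the sum of the rows has weight at least $4a$. The probability that this fails for some set of $a$ rows is at most
\[
\binom Ka\binom{8a}{2a}\Bigl(\frac aw\Bigr)^{2a}\le\Bigl(\frac{16e^3p^4a}{K}\Bigr)^a\le3^{-a}.
\]
The sum over $a\ge1$ is at most $1/2$. Fix a matrix satisfying~\eqref{eq:exp}. Part i follows at once.

For ii, let $\Lambda$ be the set of $\lambda$ with $|\lambda|\le\rho K$ and $\supp(\lambda G)\subseteq\cN(B)$, and let $\bar B$ be the union of their supports. The unit vectors show that $B\subseteq\bar B$. Since $|\cN(B)|\le8|B|$, \eqref{eq:exp} gives $|\lambda|\le2|B|$ for all $\lambda\in\Lambda$. As $4|B|\le\rho K$, the set $\Lambda$ is closed under addition. A uniformly random element of this linear space has expected weight $|\bar B|/2$, so $|\bar B|\le4|B|$.

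For iii, note that $B$ meets at most two runs. A row outside $B$ therefore has at most two ones in $\cN(B)$. Let $\lambda\in\Lambda$, and let $\lambda'$ be obtained by setting its coordinates in $B$ to zero. Then $\supp(\lambda'G)\subseteq\cN(B)$, so $|\lambda'G|\le2|\lambda'|$. By~\eqref{eq:exp}, $\lambda'=0$. Hence $\bar B=B$.\qed

\section*{Appendix B: Proof of Lemma~\ref{lem:lift}}

\emph{Part i.} Identify $\F$ with $\F_Q^8$. Rank is unchanged by a field extension, so $N-\dim\cU$ is the $\F_Q$-dimension of the space of functions $\F_Q^8\to\F_Q$ that sum to zero on every line. The $N$ monomials $\prod_ix_i^{a_i}$ with $0\le a_i<Q$ are linearly independent, and we show that most of them lie in this space.

Write the exponents with $h$ binary digits, and suppose that all eight exponents are zero in the same four consecutive positions. Squaring a monomial, as a function, shifts the digits of its exponents cyclically. Repeated squaring thus gives a monomial whose exponents are all less than $Q/16$. On a line, this monomial is a polynomial of degree less than $Q/2\le Q-1$, and so sums to zero. Squaring is additive and injective, so the original monomial also sums to zero on every line.

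Considering $\lfloor h/4\rfloor\ge h/8$ disjoint groups of four positions, we conclude that
\[
\dim\cU\le N(1-2^{-32})^{h/8}\le N^{1-\eta}.
\]

\emph{Part ii.} We use the standard self-correction argument. Let $\epsilon=\rej(\lambda)$, let $\alpha,\beta$ range over $\F_Q$, and define
\[
\lambda_y(x)=\sum_{\alpha\ne0}\lambda(x+\alpha y).
\]
Fix $x$, and let $y,y'$ be independent and uniform. For $\alpha\ne0$, the pair $(x+\alpha y,y')$ is uniform. Hence, except with probability $Q\epsilon$,
\[
\lambda_y(x)=\sum_{\alpha,\beta\ne0}\lambda(x+\alpha y+\beta y').
\]
The same holds for $\lambda_{y'}(x)$, so $\lambda_y(x)=\lambda_{y'}(x)$ with probability at least $1-2Q\epsilon$. The most likely value of $\lambda_y(x)$, which we call $\lambda^*(x)$, therefore has probability at least $1-2Q\epsilon$.

Now fix $x,y$, and let $y_1,y_2$ be independent and uniform. Except with probability $2Q^2\epsilon+Q\epsilon<1$, we have both
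\begin{align*}
\lambda^*(x+\alpha y)&=\sum_{\beta\ne0}\lambda\bigl(x+\alpha y+\beta(y_1+\alpha y_2)\bigr)&&\text{for all }\alpha,\\
0&=\sum_\alpha\lambda\bigl(x+\beta y_1+\alpha(y+\beta y_2)\bigr)&&\text{for all }\beta\ne0 .
\end{align*}
Summing the first identity over $\alpha$ and using the second shows that all line sums of $\lambda^*$ vanish. So $\lambda'=\lambda+\lambda^*$ is equivalent to $\lambda$.

Let $\pi$ be the density of the support of $\lambda'$. If $x$ is in this support, the line sum of $\lambda$ at $(x,y)$ is nonzero for at least half of all $y$. Thus $\pi\le2\epsilon\le1/(2Q)$. For uniform $(x,y)$, the $Q$ points $x+\alpha y$ are uniform and pairwise independent. Exactly one of them lies in the support of $\lambda'$ with probability at least $Q\pi(1-Q\pi)\ge Q\pi/2$, and the line sum is then nonzero. Hence $\pi\le2\epsilon/Q$.

\emph{Part iii.} An affine $\F_q$-line is a disjoint union of affine $\F_Q$-lines, so its indicator lies in $\cU$. For $0\le j<q$,
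\[
\sum_{a\in\F\setminus\{0\}}a^{-j}\bigl(ax+(ax)^q\bigr)^j
=\sum_{i=0}^j\binom ji x^{j+(q-1)i}\sum_{a\in\F\setminus\{0\}}a^{(q-1)i}=x^j,
\]
because the last inner sum is one for $i=0$ and zero for $0<i\le q$. The map $x\mapsto ax+(ax)^q$ is $\F_q$-linear from $\F$ onto $\F_q$, so its fibers are affine $\F_q$-lines. Each term on the left is therefore an $\F$-linear combination of indicators of such lines. The same follows for every polynomial of degree less than $q$, and each binary coordinate of such a combination lies in $\cU$.\qed

\end{document}
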